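\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}

\newcommand{\bA}{\mathfrak A}
\newcommand{\bB}{\mathfrak B}
\newcommand{\bD}{\mathfrak D}
\newcommand{\bR}{\mathfrak R}
\newcommand{\cC}{\mathscr C}
\newcommand{\cM}{\mathscr M}
\newcommand{\Pol}{\operatorname{Pol}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Csp}{\operatorname{CSP}}
\newcommand{\proj}{\operatorname{Proj}}
\newcommand{\eq}{\mathtt{EQ}}
\newcommand{\dc}{\mathtt{DC}}
\newcommand{\ec}{\mathtt{EC}}
\newcommand{\po}{\mathtt{PO}}
\newcommand{\tpp}{\mathtt{TPP}}
\newcommand{\ntpp}{\mathtt{NTPP}}
\newcommand{\ov}{\mathsf O}
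\newcommand{\co}{\mathsf C}

\title{A Complexity Dichotomy for All First-Order Reducts\\ of RCC5 and RCC8}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The spatial reasoning formalisms RCC5 and RCC8 are represented by finitely
bounded homogeneous structures, so the constraint satisfaction problems of their
first-order reducts are conjectured to be in P or NP-complete. Bodirsky and Bodor
proved this for the reducts of RCC5 that contain all basic relations. We prove the
dichotomy, with the conjectured algebraic border, for all first-order reducts of
RCC5 and of RCC8. The proof needs no classification of automorphism groups. We
also show that the first-order expansions of the basic relations on the tractable
side are solved by Datalog programs with IDBs of arity at most four. This bound is
optimal already for RCC5, which answers a question of Bodirsky and Bodor.
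\end{abstract}

\tableofcontents

\section{Introduction}

Let $\bA$ be a structure with a finite relational signature. The input of the
\emph{constraint satisfaction problem} $\Csp(\bA)$ is a finite conjunction of
atomic formulas, and the question is whether it is satisfiable in $\bA$. For
finite $\bA$, Bulatov~\cite{Bul} and Zhuk~\cite{Zhuk} showed that this problem is
in P unless the polymorphism clone $\Pol(\bA)$ has a minor-preserving map to the
clone $\proj$ of projections, in which case it is NP-complete.

The tractability conjecture of Bodirsky and Pinsker (see~\cite{BPP,BOP,Book})
predicts the same dichotomy for first-order reducts of finitely bounded
homogeneous structures, where the map to $\proj$ is now required to be uniformly
continuous. The conjecture is open. The known cases that are closest to this
article are
\begin{enumerate}
\item the first-order reducts of $(\mathbb Q;<)$~\cite{BKa};
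\item the first-order reducts of the random graph~\cite{BP};
\item the first-order reducts of the random partial order~\cite{KP};
\item the first-order expansions of the basic relations of RCC5~\cite{BB}.
\end{enumerate}

The region connection calculus RCC8~\cite{RCC} describes the relative position of
two regions by one of eight basic relations. Ignoring the boundaries of regions
gives the coarser calculus RCC5~\cite{Ben}. For languages of \emph{binary}
relations, Jonsson and Drakengren~\cite{JD} classified all fragments of RCC5, and
Renz and Nebel~\cite{RN,Renz} found the maximal tractable fragments of RCC8 that
contain the basic relations. The theorem of Bodirsky and Bodor in~(4) allows
relations of any arity, but it is restricted to RCC5 and requires all basic
relations to be present.

We remove both restrictions and prove the tractability conjecture for \emph{all}
first-order reducts of RCC5 and of RCC8 (Theorem~\ref{thm:main}). This settles the
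part of Problem~4 of Bodirsky and Jonsson~\cite{BJ} that was left open
in~\cite{BB}. Every CSP in (1)--(4) is the CSP of a first-order reduct of RCC8. Our
proof uses the classification~(1) and gives new proofs of the dichotomies
(2)--(4).

The method is to construct a canonical polymorphism that acts on the types of
pairs as a cyclic operation. If the hardness condition fails, then the extension
lemma of~\cite{BB} yields polymorphisms that have one behaviour on an initial
segment of a linear order and another behaviour on the rest. We call these
\emph{splits}. Applying a split along many different initial segments produces
first a polymorphism that reflects containment of regions, and then a cyclic
behaviour. In a last step we remove the dependence on the auxiliary linear order.

Bodirsky and Bodor also showed that their tractable CSPs are in Datalog, and asked
whether IDBs of arity two suffice. We extend their Datalog result to RCC8 and show
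that for both calculi the optimal arity is four (Theorem~\ref{thm:datalog}).

\subsection*{Related Work}

From~\cite{BB} we use the Ramsey expansion of RCC5, a finite form of canonisation,
and the extension lemma for maps with the unique interpolation property (UIP). The
reduction to a finite-domain CSP, and the idea of verifying the UIP by mixing two
behaviours, go back to Bodirsky and Mottet~\cite{BM}. Section~\ref{sect:minimal} is
an instance of the method of range-rigid functions of Mottet and
Pinsker~\cite{MPcores}. The tight operations of Section~\ref{sect:tight} play the
role of the operations $e_<$ and $e_\le$ of Kompatscher and Pham~\cite{KP}.
Composing an operation with its own cyclic shifts is a standard device for finite
algebras; see~\cite{BKcyc}. Smooth approximations~\cite{MPsmooth} are another route
to classifications of this kind, which we do not use. For hypergraphs the auxiliary
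order cannot always be removed~\cite{MNP}. The lower bound in
Theorem~\ref{thm:datalog} is modelled on the lower bounds for relational width of
Mottet, Nagy, Pinsker, and Wrona~\cite{MNPW}.

\subsection*{Outline}

Sections~\ref{sect:structures}--\ref{sect:clones} introduce the structures, their
Ramsey expansions, and the results that we quote. Our theorems are stated in
Section~\ref{sect:results}. Section~\ref{sect:minimal} reduces the dichotomy to
reducts whose endomorphisms cannot omit a type. Splits are introduced in
Section~\ref{sect:splits} and applied in Sections~\ref{sect:tight}
and~\ref{sect:cyclic}. Section~\ref{sect:order} removes the linear order,
Section~\ref{sect:proof} completes the classification, and
Section~\ref{sect:datalog} treats Datalog.

\section{The Structures for RCC5 and RCC8}\label{sect:structures}

For standard notions from model theory and universal algebra we refer
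to~\cite{Book}. A \emph{first-order reduct} of $\bB$ is a structure on the same
domain whose relations are first-order definable in $\bB$. It is a
\emph{first-order expansion} if it also contains the relations of $\bB$. All
signatures are finite.

\begin{definition}
A \emph{configuration} is a set with binary relations $\le$ (part of), $\ll$
(interior part of), $\ov$ (overlap), and $\co$ (contact) such that
\begin{enumerate}
\item[(R1)] $\le$ is a partial order, and $x\ll y$ implies $x<y$;
\item[(R2)] each of $x\le y\ll z$ and $x\ll y\le z$ implies $x\ll z$;
\item[(R3)] $\ov\subseteq\co$, and each $S\in\{\ov,\co\}$ is reflexive, symmetric,
and upward closed, that is, $S(x,y)$ and $y\le z$ imply $S(x,z)$;
\item[(R4)] $\co(x,y)$ and $y\ll z$ imply $\ov(x,z)$.
\end{enumerate}
\end{definition}

Every pair in a configuration lies in exactly one of eight \emph{basic relations},
called its \emph{type}. These are equality $\eq$, the relations
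\[
\dc=\neg\co,\qquad \ec=\co\setminus\ov,\qquad
\po=\ov\setminus({\le}\cup{\ge}),\qquad
\tpp={<}\setminus{\ll},\qquad \ntpp={\ll},
\]
and the converses $\tpp^\smile$ and $\ntpp^\smile$. The axioms (R1)--(R4) involve at
most three elements and restate the composition table of RCC8. We regard
configurations as structures whose relations are the basic relations. The finite
ones form an amalgamation class, whose Fra\"iss\'e limit $\bR_8$ is the homogeneous
representation of RCC8~\cite{BW}.

Let $T_8=\{\dc,\ec,\po,\tpp,\ntpp\}$. For $T\subseteq T_8$, a
\emph{$T$-configuration} is one in which only $\eq$, the types in $T$, and their
converses occur. For $T_5=\{\dc,\po,\tpp\}$ this means that $\ll$ is empty and
$\co=\ov$. The finite $T_5$-configurations are, up to isomorphism, the finite
families of non-empty sets with inclusion and non-empty intersection. Indeed, $x$
can be represented by $\{\{y,z\}: y\le x,\ \ov(y,z)\}$. So their Fra\"iss\'e limit
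$\bR_5$ is the structure for RCC5 studied in~\cite{BB}.

\section{Ramsey Theory}\label{sect:ramsey}

An \emph{ordered configuration} is a configuration with a linear extension $\prec$
of $<$. For $t\in T_8$ let $t^+=t\cap{\prec}$, and let $t^-$ be the converse of
$t^+$. These relations and $\eq$ are the \emph{oriented types}.

A class of finite structures is \emph{Ramsey} if for all members $X,Y$ and every
$r$ it has a member $Z$ with $Z\to(X)^Y_r$. This means that for every $r$-colouring
of the embeddings $Y\to Z$ there is an embedding $\varphi\colon X\to Z$ such that
$\varphi\psi$ has the same colour for all embeddings $\psi\colon Y\to X$.

\begin{theorem}[{\cite[Theorem 9.13]{BB}}]\label{thm:ramsey5}
The class of finite ordered $T_5$-configurations is Ramsey.
\end{theorem}

We transfer this to RCC8 by coding a region by its interior and its closure. The
argument is a pre-adjunction in the sense of Ma\v sulovi\'c~\cite{Mas}.

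\begin{proposition}\label{prop:ramsey8}
The class of finite ordered configurations is Ramsey.
\end{proposition}

\begin{proof}
For an ordered configuration $X$, let $X^*$ be $X\times\{0,1\}$, ordered
lexicographically, with
\begin{align*}
(x,i)\le(y,j)&\iff (x\le y\text{ and }i\le j)\text{ or }x\ll y,\\
\ov((x,i),(y,j))&\iff \ov(x,y)\text{ or }(i=j=1\text{ and }\co(x,y)).
\end{align*}
This is an ordered $T_5$-configuration: $\le$ is a partial order by (R1) and (R2),
and $\ov$ is upward closed by (R3) and (R4). An embedding $\psi\colon Y\to X$
induces an embedding $\psi^*\colon Y^*\to X^*$.

For an ordered $T_5$-configuration $Z$, let $Z^\circ=\{(a,b)\in Z^2:a<b\}$, ordered
lexicographically. Define $\le$ componentwise, and let
\begin{align*}
(a,b)\ll(a',b')&\iff b\le a',\\
\ov((a,b),(a',b'))&\iff\ov(a,b')\text{ or }\ov(b,a'),\\
\co((a,b),(a',b'))&\iff\ov(b,b').
\end{align*}
Then (R1)--(R4) hold, so $Z^\circ$ is an ordered configuration. Every embedding
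$\varphi\colon X^*\to Z$ gives an embedding $\varphi^\circ\colon X\to Z^\circ$,
namely $x\mapsto(\varphi(x,0),\varphi(x,1))$, and
$\varphi^\circ\psi=(\varphi\psi^*)^\circ$. Hence $Z\to(X^*)^{Y^*}_r$ implies
$Z^\circ\to(X)^Y_r$, and Theorem~\ref{thm:ramsey5} applies.
\end{proof}

\begin{definition}
A set $T\subseteq T_8$ is a \emph{palette} if $\po\in T$ and every finite ordered
configuration can be turned into an ordered $T$-configuration with the same linear
order, without changing the type of any increasing pair whose type is in $T$.
\end{definition}

Examples are $T_8$, the set $T_5$ (replace $\ntpp$ by $\tpp$ and $\ec$ by $\dc$),
and all sets with $\po\in T\subseteq\{\dc,\ec,\po\}$. In the last case the
$T$-configurations are all complete graphs with edge colours from $T$.

Let $T$ be a palette. The modification in the definition keeps all embeddings of
ordered $T$-configurations. So by Proposition~\ref{prop:ramsey8} the finite ordered
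$T$-configurations form a Ramsey class. The class has joint embedding, since two
configurations can be placed side by side with $\po$ between them. It is therefore
an amalgamation class~\cite{Nes}, and we denote its limit by $(\bR_T,\prec)$. Linear
extensions of a subposet extend to the whole poset, so $\bR_T$ is the Fra\"iss\'e
limit of the finite $T$-configurations. In particular, $\bR_{T_5}=\bR_5$ and
$\bR_{T_8}=\bR_8$.

When $T$ is fixed we write $\bB=\bR_T$, with domain $B$, and
\[
N=T\cap\{\dc,\ec,\po\},\qquad L=T\cap\{\tpp,\ntpp\}.
\]
The types in $N$ are symmetric. Let $\ell=\ntpp$ if $\ntpp\in L$, let $\ell=\tpp$ if
$L=\{\tpp\}$, and let $\ell=\eq$ if $L=\emptyset$. The following properties of
$(\bB,\prec)$ follow from homogeneity, because the configurations described satisfy
(R1)--(R4).
\begin{enumerate}
\item[(P1)] To a finite set one can add, at any position in $\prec$, a point that
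has type $\po$ to all its elements. Hence $t^+\subseteq\po^+\circ\po^+$ and
$\po^+\subseteq(\po^+\circ t^+)\cap(t^+\circ\po^+)$ for $t\in T$.
\item[(P2)] $\po^+\subseteq t^+\circ t^+$ for $t\in N$.
\item[(P3)] If $x\ne y$, there is $y'$ with $\po(y,y')$ such that $(x,y')$ and
$(x,y)$ have the same oriented type.
\item[(P4)] Suppose that $L\ne\emptyset$. Then $\ell\circ\ell=\ell$, every element
has an $\ell$-predecessor, and any two elements have a common $\ell$-successor. If
$x\not\le y$, there is $z$ with $\ell(y,z)$ and $\po(x,z)$, at any position in
$\prec$ after $y$.
\end{enumerate}

\section{Clones and Canonical Functions}\label{sect:clones}

A \emph{minor} of an operation $f$ is an operation of the form
$(x_1,\dots,x_n)\mapsto f(x_{\alpha(1)},\dots,x_{\alpha(k)})$. A map between clones
is \emph{minor-preserving} if it preserves arities and commutes with taking minors.
We write $\pi_i$ for the $i$-th projection. We say that $\bA$ satisfies the
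\emph{hardness condition} if there is a uniformly continuous minor-preserving map
from $\Pol(\bA)$ to $\proj$. An operation $c$ of arity $p\ge2$ is \emph{cyclic} if
$c(\sigma\bar x)=c(\bar x)$ for all $\bar x$, where
$\sigma(x_1,\dots,x_p)=(x_2,\dots,x_p,x_1)$.

\begin{theorem}[\cite{BOP}]\label{thm:hard}
For $\omega$-categorical structures, the hardness condition is invariant under
homomorphic equivalence and implies that the CSP is NP-hard.
\end{theorem}

\begin{theorem}[{\cite{BKa}; see \cite[Chapter 12]{Book}}]\label{thm:temporal}
If a first-order reduct of $(\mathbb Q;<)$ does not satisfy the hardness condition,
then its CSP is in P.
\end{theorem}

\begin{theorem}[\cite{BuJ,BKcyc}]\label{thm:taylor}
If an idempotent clone on a finite set has no cyclic operation, then there are
disjoint non-empty sets $H_1,H_2$ on which it acts by projections. That is, for each
operation $b$ of the clone there is $j$ such that
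$b(H_{i_1},\dots,H_{i_k})\subseteq H_{i_j}$ for all $i_1,\dots,i_k\in\{1,2\}$.
\end{theorem}

\begin{theorem}[\cite{Bul,Zhuk}]\label{thm:finite}
The CSP of a finite structure with a cyclic polymorphism is in P.
\end{theorem}

\subsection{Canonisation}

Let $T$ be a palette and let $\bA$ be a first-order reduct of $\bB=\bR_T$. An
operation $f\colon B^k\to B$ is \emph{canonical over $(\bB,\prec)$} if the oriented
type of $(f(\bar x),f(\bar y))$ depends only on the tuple $\bar t$ of oriented types
of the pairs $(x_i,y_i)$. We denote this oriented type by $f(\bar t)$, and the type
that contains it by $f[\bar t]$. The map $\bar t\mapsto f(\bar t)$ is the
\emph{behaviour} of $f$. Canonicity over $\bB$ is defined in the same way with types
in place of oriented types. Throughout, $\cC$ is the clone of those polymorphisms of
$\bA$ that are canonical over $(\bB,\prec)$.

We use the product Ramsey theorem in the following form~\cite{BPT,Book}. For all
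$k,r$ and finite $F\subseteq B$ there is a finite $F'\subseteq B$ such that every
$r$-colouring of the pairs of elements of $(F')^k$ depends only on oriented types on
some product $F_1\times\dots\times F_k\subseteq(F')^k$ of ordered copies of $F$.
Since there are finitely many behaviours of each arity, compactness gives the next
lemma.

\begin{lemma}[{\cite[Lemmas 5.5 and 7.4]{BB}}]\label{lem:canon}
For every $k$ there is a finite $F\subseteq B$, called a \emph{test set}, such that
for every $k$-ary $f\in\Pol(\bA)$ there is $f'\in\cC$ with the following property.
For each $\bar t$ there are $\bar x,\bar y\in F^k$ with oriented types $\bar t$ such
that $(f(\bar x),f(\bar y))$ has oriented type $f'(\bar t)$.
\end{lemma}

An operation $f$ \emph{interpolates} $g$ if on every finite set $g$ agrees with some
$\beta f(\alpha_1x_1,\dots,\alpha_kx_k)$, where
$\beta,\alpha_1,\dots,\alpha_k\in\Aut(\bB,\prec)$. A map $\zeta$ on $\cC$ has the
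\emph{UIP} if $\zeta(g)=\zeta(h)$ whenever $g,h\in\cC$ are interpolated by a common
polymorphism of $\bA$.

\begin{lemma}[{Extension lemma \cite[Lemma 6.1]{BB}}]\label{lem:extension}
If some minor-preserving map $\cC\to\proj$ has the UIP, then $\bA$ satisfies the
hardness condition.
\end{lemma}

\begin{lemma}\label{lem:kernel}
Let $f\in\cC$. If $f(\bar x)=f(\bar y)$ and $x_i\ne y_i$, then $f$ does not depend
on its $i$-th argument.
\end{lemma}

\begin{proof}
Obtain $\bar y'$ from $\bar y$ by replacing $y_i$ as in (P3). Then
$f(\bar y')=f(\bar x)=f(\bar y)$. By canonicity, changing the $i$-th argument along
$\po$ never changes the value of $f$. By (P1), any two elements have a common
$\po$-neighbour.
\end{proof}

\subsection{Assignments}

An \emph{assignment} is a map $s\colon X\to B$ on a finite set $X$. We write
$s(x,y)$ for the type of $(s(x),s(y))$, and we identify assignments that have the
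same types. An assignment is \emph{generated} by $s_1,\dots,s_k$ if it equals
$f(s_1,\dots,s_k)$ for some $f\in\Pol(\bA)$. This respects the identification,
because $\bB$ is homogeneous and $\Aut(\bB)\subseteq\Pol(\bA)$.

An \emph{ordering} of $s$ is a linear extension of $<$ on $s(X)$. Every ordering is
induced by $\prec$ on some representative of $s$. So we can apply $f\in\cC$ to
$s_1,\dots,s_k$ with respect to any orderings that we choose. If none are mentioned
we use $\prec$.

In most constructions $X=F^k$ for a test set $F$, and $s_1,\dots,s_k$ are the
projections. We call this the \emph{$k$-dimensional grid}. If $o$ is generated by
the projections, then Lemma~\ref{lem:canon} gives $f\in\cC$ such that each
$f[\bar t]$ equals $o(x,y)$ for some pair $(x,y)$ with oriented types $\bar t$. We
say that $f$ is obtained by \emph{canonising} $o$.

\section{Results}\label{sect:results}

\begin{theorem}\label{thm:main}
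Let $\bA$ be a first-order reduct of $\bR_5$ or of $\bR_8$. If $\Pol(\bA)$ has a
uniformly continuous minor-preserving map to $\proj$, then $\Csp(\bA)$ is
NP-complete. Otherwise $\Csp(\bA)$ is in P, and $\bA$ is homomorphically equivalent
to
\begin{itemize}
\item a first-order reduct of $(\mathbb Q;<)$, or
\item a first-order reduct of $\bR_T$, for a palette $T$, with a polymorphism that
is canonical over $\bR_T$ and acts on the types as a cyclic operation.
\end{itemize}
\end{theorem}

\begin{theorem}\label{thm:datalog}
Let $\bB$ be $\bR_5$ or $\bR_8$.
\begin{enumerate}
\item If a first-order expansion of $\bB$ does not satisfy the hardness condition,
then its CSP is solved by a Datalog program whose IDBs have arity at most four.
\item There is a first-order expansion of $\bB$ whose CSP is solved by a Datalog
program, but by none whose IDBs have arity at most three.
\end{enumerate}
\end{theorem}

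\section{Reduction to Minimal Palettes}\label{sect:minimal}

\begin{definition}
A first-order reduct $\bA$ of $\bR_T$ is \emph{$T$-minimal} if for every $t\in T$
there is a finite set whose image under every endomorphism of $\bA$ contains a pair
of type $t$.
\end{definition}

Equivalently, there is an injective assignment such that all types of $T$ occur in
every assignment that it generates.

\begin{proposition}\label{prop:minimal}
Every first-order reduct of $\bR_5$ or $\bR_8$ is homomorphically equivalent to a
first-order reduct of $(\mathbb Q;<)$, or to a $T$-minimal first-order reduct of
$\bR_T$ for a palette $T$ with $|T|\ge2$.
\end{proposition}

\begin{proof}
We prove this for the first-order reducts $\bA$ of $\bR_T$, for all palettes $T$, by
induction on $|T|$. If $|T|=1$, then $\bA$ is definable from equality. Suppose that
$|T|\ge2$ and that $\bA$ is not $T$-minimal. By Lemma~\ref{lem:canon} there is a
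unary $u\in\cC$ whose range omits a type of $T$. After passing to a power, $u$ fixes
every oriented type that occurs in its range. Let $T'\subsetneq T$ consist of the
types of $T$ that occur there.

If $u$ is constant, then $\bA$ is homomorphically equivalent to a structure on
$\mathbb Q$ whose relations are empty or full. Otherwise $u$ is injective by
Lemma~\ref{lem:kernel}, and the age of its range is the class of finite
$T'$-configurations. The relations of $\bA$ have quantifier-free definitions. In a
countable homogeneous structure with this age, the same formulas define a structure
that is homomorphically equivalent to $\bA$.

If $|T'|=1$, this gives a first-order reduct of $(\mathbb Q;<)$. If
$T'\subseteq\{\dc,\ec,\po\}$, we rename the edge colours so that $\po\in T'$ and use
induction. It remains to show that $T'$ is a palette when $|T'|\ge2$ and $T'$
contains some $t\in L$.

Every increasing pair lies in $\po^+\circ\po^+$, so $u$ preserves or reverses
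$\prec$. It fixes $t^+$, so it preserves $\prec$. By (P3) there are $x,y,y'$ with
$t(x,y)$, $t(x,y')$, and $\po(y,y')$. Their images show that
$u[\po^+]\subseteq\ov$. Suppose that $u[\po^+]\in L$. Then the range of $u$ is a
chain by (P1), so $T'=\{\tpp,\ntpp\}$. From $\po^+\subseteq\po^+\circ\ntpp^+$ we get
$u[\po^+]=\ntpp$. From $\tpp^+\subseteq\po^+\circ\po^+$ we then get
$u[\tpp^+]=\ntpp$, a contradiction. Hence $\po\in T'$. The modification required of
a palette is the one for $T$ followed by $u$.
\end{proof}

\noindent\textbf{Standing assumptions.} Until the end of Section~\ref{sect:order},
$T$ is a palette with $|T|\ge2$, and $\bA$ is a $T$-minimal first-order reduct of
$\bB=\bR_T$ that does not satisfy the hardness condition. In particular, $\bA$ has no
constant polymorphism.

\begin{lemma}\label{lem:unary}
Every unary $u\in\cC$ permutes the oriented types. It maps incomparable pairs to
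incomparable pairs and comparable pairs to comparable pairs.
\end{lemma}

\begin{proof}
By minimality the behaviour of $u$ is surjective, and hence bijective. If $u$ mapped
an incomparable pair to a comparable one, then by (P2), (P1), and transitivity its
range would be a chain and would omit $\po$. The last claim follows from
bijectivity.
\end{proof}

Call $f\in\cC$ \emph{normal} if $f(t,\dots,t)=t$ for every oriented type $t$. By
Lemma~\ref{lem:unary} we can \emph{normalise} any $f\in\cC$ by composing it with a
power of its diagonal $x\mapsto f(x,\dots,x)$. If the diagonal preserves all types,
then normalising does not change the values $f[\bar t]$.

\section{Verification of the UIP}\label{sect:splits}

In this section we show that a failure of the UIP is witnessed by two operations
that can be used on the two sides of any cut of a linear order.

\begin{definition}
A \emph{split} is a pair $(f_-,f_+)$ of $k$-ary operations in $\cC$ such that
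\begin{enumerate}
\item[(S1)] the type of $(f_-(\bar x),f_+(\bar y))$ depends only on the oriented
types of the pairs $(x_i,y_i)$;
\item[(S2)] if $X$ is a finite linear order, $D$ is an initial segment, and
$s_1,\dots,s_k\colon X\to B$ are strictly increasing for $\prec$, then they generate
the assignment that equals $f_-(s_1,\dots,s_k)$ on $D$ and $f_+(s_1,\dots,s_k)$ on
$X\setminus D$.
\end{enumerate}
\end{definition}

For every $f\in\cC$ the pair $(f,f)$ is a split. Taking the same minor of both
operations of a split gives a split.

Let $F\subseteq B$ be finite and let $e,e'\colon F\to\bB$ be embeddings, which need
not preserve $\prec$. We write $e\lhd e'$ if $(e(x),e'(y))$ has the same type as
$(x,y)$ whenever $x\prec y$.

\begin{lemma}\label{lem:below}
Let $e_1,e_2\colon F\to\bB$ be embeddings with $e_1(F)\times e_2(F)\subseteq\po$.
Then there is an embedding $e_0$ with $e_0\lhd e_1$ and $e_0\lhd e_2$.
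\end{lemma}

\begin{proof}
On $F\times\{0,1,2\}$, let $(x,i)<(y,j)$ if $x<y$ and $i\in\{0,j\}$, and define
$\ll$ in the same way. Let $\ov((x,i),(y,j))$ hold if $\ov(x,y)$ or
$\{i,j\}=\{1,2\}$, and define $\co$ in the same way. The layers $1$ and $2$ are
up-sets, so (R1)--(R4) are inherited from $F$. Each layer is a copy of $F$, and all
pairs between the layers $1$ and $2$ have type $\po$. For $j\ne0$, the pair
$((x,0),(y,j))$ has type $\po$ if $x\ge y$, and the type of $(x,y)$ otherwise. So we
have a $T$-configuration. By homogeneity it has an embedding into $\bB$ that agrees
with $e_1$ and $e_2$ on the layers $1$ and $2$. Its restriction to layer $0$ is the
required $e_0$.
\end{proof}

\begin{proposition}\label{prop:split}
Let $\zeta\colon\cC\to\proj$ be minor-preserving, and suppose that $\zeta(f)$
depends only on the behaviour of $f$. Then there is a binary split with
$\zeta(f_-)=\pi_1$ and $\zeta(f_+)=\pi_2$.
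\end{proposition}

\begin{proof}
By Lemma~\ref{lem:extension}, some $k$-ary polymorphism $f$ interpolates
$g,h\in\cC$ with $\zeta(g)\ne\zeta(h)$. Let $F\subseteq B$ be finite. There are
embeddings $e^0_i,e^4_i\colon F\to\bB$, for $i\le k$, such that
$f(e^0_1,\dots,e^0_k)$ has the behaviour of $g$ on $F^k$ and $f(e^4_1,\dots,e^4_k)$
has that of $h$. Choose embeddings $e^2_i$ such that all pairs between $e^2_i(F)$
and $e^0_i(F)\cup e^4_i(F)$ have type $\po$. Lemma~\ref{lem:below} gives embeddings
with
\[
e^0_i\rhd e^1_i\lhd e^2_i\rhd e^3_i\lhd e^4_i .
\]
Put $f^j=f(e^j_1,\dots,e^j_k)\colon F^k\to B$. Each $f^j$ is the restriction of a
polymorphism.

If $e\lhd e'$ and $s\colon X\to F$ is strictly increasing, then the map that equals
$es$ on an initial segment and $e's$ on the rest has the same types as $s$.
Therefore the pairs
\begin{equation}\label{eq:chain}
(f^1,f^0),\quad(f^1,f^2),\quad(f^3,f^2),\quad(f^3,f^4)
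\end{equation}
satisfy (S2) for assignments with values in $F$.

Colour each $(\bar x,\bar y)$ by the list of the oriented types of
$(f^j(\bar x),f^{j'}(\bar y))$, for $0\le j,j'\le4$. By starting from a larger set
and applying the product Ramsey theorem, we may assume that the colour is a function
of the oriented types of the pairs $(x_i,y_i)$. There are finitely many such
functions, so one of them occurs for every $F$. Since $(\bB,\prec)$ embeds every
countable ordered $T$-configuration, this function is realised by operations
$f^0,\dots,f^4$ defined on all of $B^k$.

On each finite set these operations agree with polymorphisms, so they lie in $\cC$.
The pairs in~\eqref{eq:chain} are splits, and
$\zeta(f^0)=\zeta(g)\ne\zeta(h)=\zeta(f^4)$. So one of these splits has
$\zeta(f_-)=\pi_i$ and $\zeta(f_+)=\pi_j$ with $i\ne j$. Substitute $x$ for its
$i$-th variable and $y$ for all others.
\end{proof}

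\section{Tight Polymorphisms}\label{sect:tight}

\begin{definition}
An operation $f$ is \emph{tight} if $f(\bar x)\le f(\bar y)$ implies $x_i\le y_i$
for all $i$. The same definition applies to assignments on a grid.
\end{definition}

A tight operation is injective. It maps every pair that is incomparable in the
product order to a pair with type in $N$. A term built from tight operations is
tight if all its variables occur in it. So tightness is preserved by normalising,
and it is clearly preserved by canonising.

\begin{lemma}\label{lem:cross}
There is no unary split $(u_-,u_+)$ such that all pairs $(u_-(x),u_+(y))$ have the
same type.
\end{lemma}

\begin{proof}
Suppose that they all have type $t_0$. Since $u_+$ is injective, $t_0\ne\eq$. Let
$s$ be an injective assignment on $X$ with an ordering, and let $D$ be an initial
segment. Apply (S2). In the result, every pair in $D\times(X\setminus D)$ has type
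$t_0$, and each of the two parts is ordered by $\prec$. If $t_0\in T$, then placing
$D$ before $X\setminus D$ gives an ordering of the result. Otherwise, placing $D$
last gives an ordering. We then apply (S2) again with initial segment
$X\setminus D$, after which all pairs in $D\times(X\setminus D)$ have type
$t_0^\smile\in T$.

In both cases we have a procedure that can be repeated. It gives a fixed type
$t_1\in T$ to all pairs across the cut, and inside each part it applies a fixed
permutation to the oriented types (Lemma~\ref{lem:unary}). After a suitable number
of repetitions the types inside the parts are the original ones, and the original
ordering is again an ordering. Doing this for every initial segment gives type $t_1$
to all increasing pairs. This contradicts minimality, because $|T|\ge2$.
\end{proof}

We say that a binary $f$ is \emph{led by its first argument} if
$f(x,y)\le f(x',y')$ whenever $\ell(x,x')$, or if $f(x,y)\ge f(x',y')$ whenever
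$\ell(x,x')$. The definition for the second argument is analogous.

\begin{lemma}\label{lem:led}
If $\cC$ has no tight binary operation, then every binary $f\in\cC$ is led by one of
its arguments.
\end{lemma}

\begin{proof}
If $L=\emptyset$, then tight means injective, and Lemma~\ref{lem:kernel} gives the
claim. Let $L\ne\emptyset$. We show that every normal $f$, possibly after exchanging
its arguments, satisfies $\ell(f(x,y),f(x',y'))$ whenever $\ell(x,x')$. The claim for
arbitrary $f$ then follows from Lemma~\ref{lem:unary}.

By Lemma~\ref{lem:kernel} we have $f[\ell^+,\ell^-]\ne\eq$. Suppose that
$f[\ell^+,\ell^-]\in L$. Given $\ell(x,x')$ and any $y,y'$, use (P4) to choose
$x'',y''$ with $\ell(x,x'')$, $\ell(x'',x')$, $\ell(y,y'')$, and $\ell(y',y'')$.
Then $\ell(f(x,y),f(x'',y''))$ and $f(x'',y'')<f(x',y')$, and so
$\ell(f(x,y),f(x',y'))$. If $f[\ell^-,\ell^+]\in L$, we exchange the arguments.

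In the remaining case $f[\ell^+,\ell^-]\in N$, and we construct a tight operation.
Let $W$ be the set of pairs of oriented types $(t,t')$ with
$f(t,t')\subseteq{\le}$. By transitivity, a pair of oriented types lies in $W$ if it
is contained in the componentwise composition of two members of $W$. The set $W$
contains $(\ell^+,\ell^+)$, but none of $(\ell^+,\ell^-)$, $(\ell^-,\ell^+)$, and
$(\po^+,\po^+)$.

Let $(t,t')\in W$ with $t\not\subseteq{\le}$, and let $\varepsilon$ be the sign of
$t$. Composing with $(\ell^+,\ell^+)$ and using (P4) gives
$(\po^\varepsilon,\ell^+)\in W$. If $\varepsilon$ were negative, then composing this
pair with itself would give $(\ell^-,\ell^+)\in W$. So $\varepsilon$ is positive. The
same argument applies to the second coordinate. By (P1), the pairs $(\po^+,\ell^+)$
and $(\ell^+,\po^+)$ are not both in $W$. After exchanging the arguments if
necessary, we conclude that
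\[
f(x,y)\le f(x',y')\quad\text{implies}\quad x\le x'\text{ and }y\preceq y'.
\]
On the two-dimensional grid, start with $o=s_1$ and replace $o$ by $f(o,s_2)$ once
for each ordering of $s_2$. A partial order is the intersection of its linear
extensions, so the final assignment is tight. Canonising it contradicts the
hypothesis.
\end{proof}

\begin{proposition}\label{prop:tight}
The clone $\cC$ contains a normal tight binary operation.
\end{proposition}

\begin{proof}
Suppose not; then $\cC$ has no tight binary operation at all. Fix $t\in T$, with
$t=\ell$ if $L\ne\emptyset$. For $f\in\cC$, the oriented type
$f(t^{\varepsilon_1},\dots,t^{\varepsilon_k})$ is not $\eq$ by
Lemma~\ref{lem:kernel}. Its sign is a Boolean function of
$\varepsilon_1,\dots,\varepsilon_k$. Consider triples $x,y,z$ all of whose
increasing pairs have type $t$. The signs of $(x,y),(y,z),(z,x)$ can be any three
signs that are not all equal. So the Boolean function preserves the not-all-equal
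relation, and it therefore depends on exactly one coordinate $i$~\cite{Post}. Put
$\zeta(f)=\pi_i$. The map $\zeta$ is minor-preserving, and $\zeta(f)=\pi_i$ if $f$
is binary and led by its $i$-th argument.

By Proposition~\ref{prop:split} and Lemma~\ref{lem:led} there is a binary split in
which $f_-$ is led by its first argument and $f_+$ by its second. Let $t_0$ be the
type that (S1) assigns to $(\po^+,\po^+)$. We claim that $(a,b)$ has type $t_0$ for
all $a=f_-(x,y)$ and $b=f_+(x',y')$.

Choose $x_1,x_2,y_1,y_2$ with $\ell(x_1,x)$, $\ell(x,x_2)$, $\ell(y_1,y')$, and
$\ell(y',y_2)$. By (P1) there are $x^*,y^*$ with $\po^+(x_i,x^*)$ and
$\po^+(y^*,y_i)$ for $i=1,2$. Put $a_i=f_-(x_i,y^*)$ and $b_i=f_+(x^*,y_i)$. With
respect to $\le$, the element $a$ lies between $a_1$ and $a_2$, and $b$ lies between
$b_1$ and $b_2$. All four pairs $(a_i,b_j)$ have type $t_0$. Each of the relations
$\le,\ge,\ll,\gg,\ov,\co$ is monotone or antitone in each argument, so $(a,b)$ has
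type $t_0$ as well. Identifying the two variables of the split now contradicts
Lemma~\ref{lem:cross}.
\end{proof}

\section{Cyclic Behaviours}\label{sect:cyclic}

Fix a normal tight binary operation $g\in\cC$. An assignment $s$ on a linearly
ordered set is \emph{aligned} if $s(x,y)\in T$ whenever $x$ precedes $y$.
Equivalently, $s$ has a strictly increasing representative. A tight assignment on a
grid is aligned for every linear extension of the product order.

\subsection{Admissible triples}

\begin{definition}
A triple $(b_-,b_0,b_+)$ of $k$-ary operations on $T$ is \emph{admissible} if the
following holds for every finite linear order $X$ and every initial segment $D$. Any
aligned $s_1,\dots,s_k$ on $X$ generate an assignment $o$ such that, for $x$
preceding $y$,
\[
o(x,y)=b\bigl(s_1(x,y),\dots,s_k(x,y)\bigr),
\]
where $b$ is $b_-$, $b_0$, or $b_+$ according as two, one, or none of $x,y$ lie in
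$D$.
\end{definition}

The assignment $o$ is again aligned. So admissible triples are closed under
componentwise composition, and they include the triples $(\pi_i,\pi_i,\pi_i)$. Taking
$D=X$ or $D=\emptyset$ shows that $(b_-,b_-,b_-)$ and $(b_+,b_+,b_+)$ are admissible
whenever $(b_-,b_0,b_+)$ is.

For $f\in\cC$ and $\bar t\in T^k$, put $f^T(\bar t)=f[t_1^+,\dots,t_k^+]$. For a
split, let $f_0^T(\bar t)$ be the type that (S1) assigns to $(t_1^+,\dots,t_k^+)$.

\begin{lemma}\label{lem:admissible}
\leavevmode
\begin{enumerate}
\item For every split, the triple $(f_-^T,f_0^T,f_+^T)$ is admissible.
\item The components of a unary admissible triple are permutations of $T$.
\item The components of an idempotent admissible triple preserve $N$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By (S2) we only need to show that all values lie in $T$. Since $(f_-,f_-)$ and
$(f_+,f_+)$ are splits, it suffices to treat $f_0^T$. Suppose that $x_i\prec y_i$
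for all $i$ and $f_+(\bar y)\le f_-(\bar x)$. If $L=\emptyset$, apply (P3) in every
coordinate to obtain $\bar y'$ with $f_+(\bar y')=f_-(\bar x)=f_+(\bar y)$. Then
$f_+$ is constant by Lemma~\ref{lem:kernel}, a contradiction.

Let $L\ne\emptyset$. We first show that every endomorphism $u$ of $\bA$ preserves
$\le$. Suppose that $(a,b)$ has type $t\in L$ and $u(a)\not\le u(b)$. Any injective
assignment in which $t$ occurs has a representative $s$ with $a$ and $b$ in its
image. Then $g(s,us)$ is injective and has fewer comparable pairs than $s$. By
repeating this we eliminate $t$, contrary to minimality.

By (P4) there are $z_i$ with $\ell(x_i,z_i)$ and $\po^+(y_i,z_i)$. By (S2), some
polymorphism maps $\bar x$ to $f_-(\bar x)$ and $\bar z$ to $f_+(\bar z)$. The pairs
$(x_i,z_i)$ lie in one orbit of $\Aut(\bB)$, so $(f_-(\bar x),f_+(\bar z))$ is the
image of a pair of type $\ell$ under an endomorphism. Thus
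$f_+(\bar y)\le f_-(\bar x)\le f_+(\bar z)$. So the diagonal of $f_+$ maps $\po^+$
into $\le$, contrary to Lemma~\ref{lem:unary}.

(2) Let $(u_-,u_0,u_+)$ be admissible. By minimality, $u_-$ and $u_+$ are
surjective. Choose $m\ge1$ such that $u_-^m$ and $u_+^m$ are the identity and
$u_0^{2m}=u_0^m$. Applying the $m$-th power of the triple for every initial segment
in turn applies $u_0^m$ to the type of every increasing pair. So $u_0$ is surjective
too.

(3) It suffices to treat $b_0$, and we may assume that $L\ne\emptyset$. Let
$\bar t\in N^k$. By (P4) there are aligned assignments on three points $x,y,z$ with
$s_i(x,y)=t_i$, $s_i(y,z)=\ell$, and $s_i(x,z)=\po$. For $D=\{x\}$ we get
$o(y,z)=\ell$ and $o(x,z)=\po$. Hence $b_0(\bar t)=o(x,y)\notin L$.
\end{proof}

For an operation $b$ whose diagonal is a permutation, let $\hat b$ be $b$ followed
by the inverse of this permutation. By Lemma~\ref{lem:admissible}(2), if
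$(b_-,b_0,b_+)$ is admissible, then $(\hat b_-,\hat b_0,\hat b_+)$ is defined,
admissible, and idempotent. Let $\cM$ be the clone of the middle components of all
idempotent admissible triples. It also contains their outer components. In
particular, it contains $\widehat{f^T}$ for every $f\in\cC$.

\subsection{A cyclic operation across a cut}

\begin{proposition}\label{prop:middle}
The clone $\cM$ contains a cyclic operation.
\end{proposition}

\begin{proof}
Otherwise, by Theorem~\ref{thm:taylor}, there are $H_1,H_2\subseteq T$ on which
every $b\in\cM$ acts as a projection $\xi(b)$. The map
$f\mapsto\xi(\widehat{f^T})$ on $\cC$ is minor-preserving. So
Proposition~\ref{prop:split} and Lemma~\ref{lem:admissible} give a binary idempotent
admissible triple with $\xi(b_-)=\pi_1$ and $\xi(b_+)=\pi_2$.

\medskip\noindent\textbf{Case 1.} $H_1\cup H_2\subseteq L$. Then the two sets are
$\{\tpp\}$ and $\{\ntpp\}$. Take two aligned assignments on points $x,y,z$ such that
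$(x,y)$ and $(x,z)$ have the types $(\ntpp,\tpp)$, and $(y,z)$ has the types
$(\tpp,\tpp)$. For $D=\{x,y\}$ we get $o(x,y)=\ntpp$ and $o(y,z)=\tpp$. By (R2),
$b_0(\ntpp,\tpp)=\ntpp$. Next, let $(y,z)$ and $(x,z)$ have the types
$(\tpp,\ntpp)$, let $(x,y)$ have the types $(\tpp,\tpp)$, and take $D=\{x\}$. This
gives $b_0(\tpp,\ntpp)=\ntpp$. So $b_0$ does not act as a projection, a
contradiction.

\medskip\noindent\textbf{Case 2.} There are $a_1\in H_1$ and $a_2\in H_2$ of which at
least one is in $N$. On the two-dimensional grid, let $E$ be the set of all
$\{x,y\}$ such that $(x,y)$ has the oriented types $(a_1^+,a_2^+)$ or
$(a_2^+,a_1^+)$. Each $e\in E$ is an antichain of the product order. So $o(e)$ is a
well-defined element of $N$ for every tight assignment $o$.

Every down-set $D$ of the product order is an initial segment of a linear extension.
Hence we can apply the triple, with initial segment $D$, to any two tight assignments
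$o,o'$. Denote the result by $o*_Do'$. It is tight by
Lemma~\ref{lem:admissible}(3). Let $\mathcal G$ be the closure of
$\{g(s_1,s_2),g(s_2,s_1)\}$ under all the operations $*_D$. Every $o\in\mathcal G$
maps $E$ into $H_1\cup H_2$. By idempotency, it has the value $t$ on all pairs with
oriented types $(t^+,t^+)$, for each $t\in T$.

Put $E_D=\{e\in E:e\subseteq D\}$ if $\xi(b_0)=\pi_2$, and
$E_D=\{e\in E:e\cap D\ne\emptyset\}$ if $\xi(b_0)=\pi_1$. Then $(o*_Do')(e)$ lies in
the same set $H_i$ as $o(e)$ if $e\in E_D$, and in the same set as $o'(e)$
otherwise. Distinct antichains generate distinct down-sets and distinct up-sets. So
any two members of $E$ are separated by some $E_D$.

We show by induction that every non-empty $E'\subseteq E$ is mapped into $H_1$ by
some member of $\mathcal G$. If $|E'|=1$, then one of the two generators works,
because $g^T\in\cM$ acts as a projection. Otherwise choose $D$ such that
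$E'\cap E_D$ and $E'\setminus E_D$ are both non-empty. If $o$ and $o'$ work for
these two sets, then $o*_Do'$ works for $E'$.

Canonise a member of $\mathcal G$ that maps $E$ into $H_1$. We obtain $f\in\cC$ such
that $f^T$ is idempotent and both $f^T(a_1,a_2)$ and $f^T(a_2,a_1)$ lie in $H_1$. But
$f^T\in\cM$ acts as a projection, a contradiction.
\end{proof}

\subsection{A cyclic operation on all pairs}

\begin{proposition}\label{prop:sweep}
There is an idempotent cyclic operation $c$ on $T$ such that $(c,c,c)$ is
admissible.
\end{proposition}

\begin{proof}
Let $(b_-,b_0,b_+)$ be idempotent and admissible, with $b_0$ cyclic of arity $p$.
The map
\[
\Phi\colon T^p\to T^p,\qquad
\Phi(\bar t)=\bigl(b_+(\bar t),b_+(\sigma\bar t),\dots,b_+(\sigma^{p-1}\bar t)\bigr)
\]
commutes with $\sigma$ and fixes the constant tuples. Choose $m\ge1$ with
$\Phi^{2m}=\Phi^m$. Then $c=b_0\circ\Phi^m$ is cyclic and idempotent.

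Let $\bar s$ be a $p$-tuple of aligned assignments on the points $v_1,\dots,v_n$,
listed in increasing order. A \emph{round} with initial segment $D$ replaces
$\bar s$ by the $p$ assignments obtained by applying the triple to
$\bar s,\sigma\bar s,\dots,\sigma^{p-1}\bar s$. Perform $m$ rounds for each of
$D=\emptyset,\{v_1\},\{v_1,v_2\},\dots$ in turn.

Consider a pair $(v_i,v_j)$ with $i<j$ and initial types $\bar t$. Just before $v_i$
enters $D$, its types are $\Phi^{mi}(\bar t)=\Phi^m(\bar t)$. Since $b_0$ is cyclic,
the next round turns them into the constant tuple with entry $c(\bar t)$. By
idempotency, no later round changes this tuple.
\end{proof}

\begin{corollary}\label{cor:w}
There is a normal tight $w\in\cC$ of arity $p\ge2$ with $w[\sigma\bar t]=w[\bar t]$
for all tuples $\bar t$ of oriented types. If $g$ is canonical over $\bB$, then $w$
can be chosen canonical over $\bB$.
\end{corollary}

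\begin{proof}
Let $c$ be as in Proposition~\ref{prop:sweep}, of arity $p$, and put
$h(x_1,\dots,x_p)=g(x_1,g(x_2,\dots g(x_{p-1},x_p)\dots))$. On the $p$-dimensional
grid, the assignments $h(\sigma^j\bar s)$ are tight. Apply $(c,c,c)$ to them along a
linear extension of the product order. By Lemma~\ref{lem:admissible}(3) the result
is tight. Canonising it gives a tight $w\in\cC$ with
\[
w[\bar t]=c\bigl(h[\bar t],h[\sigma\bar t],\dots,h[\sigma^{p-1}\bar t]\bigr)
\]
unless $t_i\subseteq{\ge}$ for all $i$. The choice of the linear extension does not
matter here, because on incomparable pairs all the values involved lie in $N$ and
are symmetric. The remaining values of $w$ are obtained by taking converses, apart
from $w[\eq,\dots,\eq]=\eq$. The diagonal of $w$ preserves all types, so normalising
does not affect the formula, and both claims follow from it.
\end{proof}

\section{Removing the Order}\label{sect:order}

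It remains to find a normal tight binary operation that is canonical over $\bB$. We
say that a binary $g\in\cC$ is \emph{uniform} on a pair of types $(t,t')$ if
$g[\cdot,\cdot]$ has the same value for all orientations of $t$ and $t'$. So $g$ is
canonical over $\bB$ if and only if it is uniform on all pairs of types.

The orientations in a tuple of oriented types \emph{agree} if all entries other than
$\eq$ have the same sign. For a tight operation in $\cC$ and agreeing orientations,
the type of the output depends only on the types of the input. Indeed, an entry in
$L$ or in its converse forces the common sign, and without such an entry the output
type is symmetric. For the same reason, a tight binary $g\in\cC$ has at most two
values on $(t,t')$, one for agreeing and one for disagreeing orientations. It is
uniform on $(t,t')$ if one of the two types is $\eq$ or if neither is in $N$.

We also use that every order-convex subset of a finite poset is an interval of some
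linear extension.

\begin{lemma}\label{lem:diagonal}
Every normal tight binary $g\in\cC$ is uniform on $(t,t)$ for every type $t$.
\end{lemma}

\begin{proof}
Otherwise $t\in N$ and $g[t^+,t^-]\ne t$. Let $s$ be injective with $s(x,y)=t$.
Choose an ordering of $s$ in which $x$ and $y$ are consecutive, and obtain a second
one by exchanging them. With these two orderings, $g(s,s)$ is injective and differs
from $s$ exactly on $\{x,y\}$. By repeating this we eliminate $t$, contrary to
minimality.
\end{proof}

Define the \emph{level} of a type by $\lambda(\dc)=0$, $\lambda(\ec)=1$, and
$\lambda(t)=2$ for all other types. An oriented type has the level of the type that
contains it.

\begin{lemma}\label{lem:monotone}
Let $L\ne\emptyset$ and let $f\in\cC$ be normal. Then $f$ preserves $<$. Moreover,
let $\bar t,\bar t'$ be tuples of oriented types with
$\lambda(t_i)\le\lambda(t_i')$ for all $i$.
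\begin{enumerate}
\item If $\tpp\in T$ or no $t_i$ has level $1$, then
$\lambda(f[\bar t])\le\lambda(f[\bar t'])$.
\item If $\tpp\notin T$ and no $t_i$ has level $1$, then $f[\bar t]\ne\ec$.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from normality, using ${<}=\tpp\circ\tpp$ if $|L|=2$.

For each $i$, take disjoint ordered configurations $\{x_i,y_i\}$ and
$\{x_i',y_i'\}$ that realise $t_i$ and $t_i'$, with the first placed before the
second. Add $x_i<x_i'$ and $y_i<y_i'$, with $\ll$ in place of $<$ if
$\tpp\notin T$. Then close under the implications in (R1)--(R4).

No primed point gets below an unprimed one. So the result is an ordered
configuration, the type of $(x_i,y_i)$ is unchanged, and so are $\le$ and $\ll$ on
$\{x_i',y_i'\}$. Hence the type of $(x_i',y_i')$ can only change if its level is at
most $1$. In that case the two added comparabilities are the only ones. The closure
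then adds $\co(x_i',y_i')$ only if $t_i$ has level $1$, in which case it already
holds. It adds $\ov(x_i',y_i')$ only if moreover $\tpp\notin T$, which is excluded.
The types of $(x_i,x_i')$ and $(y_i,y_i')$ are in $L$. Since $T$ is a palette, we can
find such points in $(\bB,\prec)$.

Now $f(\bar x)<f(\bar x')$ and $f(\bar y)<f(\bar y')$, and (R3) gives~(1). For~(2),
take $\bar t'=\bar t$. If $f[\bar t]=\ec$, then (R3) and (R4) give
$\ov(f(\bar x'),f(\bar y'))$, although this pair also has type $\ec$.
\end{proof}

\begin{proposition}\label{prop:uniform}
The clone $\cC$ contains a normal tight binary operation that is canonical over
$\bB$.
\end{proposition}

\begin{proof}
Let $g\in\cC$ be normal, tight, and binary. All constructions below take place on
the two-dimensional grid $X=F^2$. They start from $o=g(s_1,s_2)$. A \emph{step}
replaces $o$ by $g(o,s_2)$ with respect to orderings that we specify. Steps keep $o$
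tight.

\medskip\noindent\textbf{Case 1.} $L\ne\emptyset$, and $\tpp\in T$ or
$\ec\notin T$. A type in $N$ is determined by its level. So $g$ is uniform on all
pairs of types by Lemma~\ref{lem:monotone}(1).

\medskip\noindent\textbf{Case 2.} $L=\emptyset$. Choose $g$ to be uniform on as many
pairs of types as possible, and suppose that it is not uniform on $(t,t')$. Then
$t,t'\in T$, and $t\ne t'$ by Lemma~\ref{lem:diagonal}. Since $|T|\le3$, one of the
two values of $g$ on $(t,t')$ is $t$ or $t'$. After exchanging the arguments if
necessary, the two values are $t$ and some $q\ne t$. In the present case every
linear order is an ordering, so we are free to reverse the ordering of the second
argument whenever we apply $g$. We may thus assume that $t$ is the value for agreeing
orientations. For $a\in T$, let $\varphi(a)$ be the value on $(a,t')$ for agreeing
orientations. Then $\varphi(t)=t$. Choose $m\ge1$ with $\varphi^{2m}=\varphi^m$.

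In a \emph{plain step}, the orderings of $o$ and $s_2$ agree on all pairs. For
$e=\{x,y\}$ with $s_2(x)\ne s_2(y)$ there is also an \emph{$e$-step}, in which they
disagree exactly on $e$. To get it, make $s_2(x)$ and $s_2(y)$ consecutive, order $X$
compatibly so that $x$ and $y$ are consecutive, and exchange $x$ and $y$.

For each pair $e$ with types $(t,t')$ and initial value $t$ in turn, perform $m-1$
plain steps and then one $e$-step. Finish with $m$ plain steps. Such a pair keeps the
value $t$ until its own $e$-step, which gives it the value $q$. So every pair with
types $(t,t')$ has the value $q$ at some time, after which $\varphi$ is applied to it
a positive multiple of $m$ times. All these pairs therefore end with the value
$\varphi^m(q)$. If $g$ is uniform on a pair of types, then all pairs with these types
have a common value throughout. Canonise and normalise the result. Normalising only
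permutes the types in $T$, so we obtain a contradiction to the choice of $g$.

\medskip\noindent\textbf{Case 3.} $L=\{\ntpp\}$ and $\ec\in T$. By (R4), $\ec(x,y)$
and $z\ll y$ force $\dc(x,z)$. Since $T$ is a palette,
$T=\{\dc,\ec,\po,\ntpp\}$. By Lemma~\ref{lem:monotone}, every normal $f\in\cC$ acts
on the levels of $\ec$-free tuples as a monotone idempotent operation $\bar f$ on
$\{0,2\}$. In particular, every normal tight binary operation in $\cC$ is uniform on
all pairs of types that do not involve $\ec$.

For $w$ as in Corollary~\ref{cor:w}, the operation $\bar w$ is monotone and cyclic.
By Post's classification~\cite{Post} it generates the ternary minimum, maximum, or
majority operation. A term for this operation contains all three variables.
Evaluating the term at $w$ gives a normal tight ternary $\mu\in\cC$ such that
$\bar\mu(\cdot,\cdot,z)$ is the minimum, the maximum, or a constant, for each
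$z\in\{0,2\}$.

\medskip\noindent\textbf{Claim.} There is a normal tight binary $g''\in\cC$ that is
uniform on all pairs $(\ec,t')$, and on every pair $(t,\ec)$ on which $g$ is uniform.

\medskip
The claim finishes the proof: apply it, exchange the arguments, and apply it again.
We prove it in two stages.

Let $U$ be the set of types $t'\ne\ec$ such that $g$ has some value other than $\ec$
on $(\ec,t')$. By Lemma~\ref{lem:monotone}(2), if a pair $e$ has $s_2(e)\ne\ec$ and
$o(e)\ne\ec$, then $o(e)\ne\ec$ after any further step. Consider a pair $e=(x,y)$ with
$s_1(e)=o(e)=\ec$ and $s_2(e)\in U$. Then $s_2(e)\ne\eq$, since $g$ is uniform on
$(\ec,\eq)$. Let $J\subseteq F$ consist of $s_2(x)$, $s_2(y)$, and the elements
between them with respect to $\le$. The set $J$ is convex. It contains no pair of
type $\ec$, because it either has a least element or is a single pair of type
$s_2(e)$.

Choose an ordering of $s_2$ in which $J$ is an interval. Order $X$ accordingly in
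blocks, namely $s_2^{-1}(J)$ and the sets $s_2^{-1}(a)$ for $a\notin J$. Inside each
block use any linear extension of the partial order of $o$. Since $o$ is tight, this
is an ordering of $o$. It agrees with the ordering of $s_2$ on all pairs where $s_2$
has type $\ec$. We are free to choose the orientation of $e$, and we do so such that
the step gives $e$ a value other than $\ec$.

Perform such steps until no such pair $e$ is left, and canonise the result to obtain
$g'$. Its diagonal preserves all types by Lemma~\ref{lem:diagonal}, so we can
normalise $g'$ without changing its values on types. For $t'\ne\ec$, the only value
of $g'$ on $(\ec,t')$ is $\ec$ if $t'\notin U$, and its values lie in $\{\dc,\po\}$
if $t'\in U$. If $g$ is uniform on $(t,\ec)$, then so is $g'$, because on pairs with
these types all steps used agreeing orientations.

For the second stage, let $o_1,\dots,o_n$ be the assignments $g'(s_1,s_2)$ for all
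choices of orderings. Order $X$ lexicographically by $\prec$, with the second
coordinate taking priority. This is an ordering of every tight assignment, and it
agrees with $\prec$ on $s_2$. With these orderings, put
\[
r_1=o_1,\qquad r_{j+1}=\mu(r_j,o_{j+1},s_2).
\]
All $r_j$ are tight. If $g'$ is uniform on a pair of types, then $r_n$ is constant on
the pairs with these types, and for the types $(t,t)$ its value is $t$. Suppose that
$g'$ is not uniform on $(\ec,t')$. Then $t'\in U$. On each pair with these types,
$o_1,\dots,o_n$ take exactly the two values $\dc$ and $\po$. The level of $r_n$ on
the pair is the minimum of their levels, the maximum, or a constant, according to
$\bar\mu(\cdot,\cdot,\lambda(t'))$. So it is the same for all these pairs.
Canonising $r_n$ and normalising gives $g''$.
\end{proof}

\section{Proof of the Complexity Classification}\label{sect:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
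The problem $\Csp(\bA)$ is in NP, since one can guess the type of every pair of
variables. If the hardness condition holds, then it is NP-complete by
Theorem~\ref{thm:hard}.

Suppose that the condition fails. Homomorphically equivalent structures have the same
CSP. By Proposition~\ref{prop:minimal} and Theorems~\ref{thm:hard}
and~\ref{thm:temporal}, we may therefore assume that $\bA$ satisfies the standing
assumptions. Proposition~\ref{prop:uniform} and Corollary~\ref{cor:w} give a normal
tight polymorphism $w$ that is canonical over $\bB=\bR_T$ and acts on the types as a
cyclic operation.

We finish with the reduction of Bodirsky and Mottet~\cite{BM}. Let $\bD$ be the finite
structure on the types of $\bB$ that has the relation
\[
R'=\bigl\{(\text{type of }(a_i,a_j))_{i,j\le n}:\bar a\in R\bigr\}
\]
for every $n$-ary relation $R$ of $\bA$, and also for $R=B^3$. The action of $w$ on
the types is a cyclic polymorphism of $\bD$. So $\Csp(\bD)$ is in P by
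Theorem~\ref{thm:finite}.

Given an instance of $\Csp(\bA)$ with variables $V$, add the trivial constraint $B^3$
on every triple. Then replace each constraint $R(v_1,\dots,v_n)$ by the constraint
$R'$ on the new variables $(v_i,v_j)\in V^2$. A solution of the original instance
gives a solution of the new one. Conversely, consider a solution of the new instance.
By the constraints on triples, $\eq$ is an equivalence relation on $V$ that is
compatible with all types, and the quotient is a $T$-configuration. This quotient
embeds into $\bB$. By homogeneity, the resulting map $V\to B$ satisfies all original
constraints.
\end{proof}

\section{Expressibility in Datalog}\label{sect:datalog}

A Datalog program \emph{solves} a CSP if it derives its goal predicate exactly on the
unsatisfiable instances. A \emph{subfactor} of a clone is its action on $S/\theta$,
where $S$ is an invariant set and $\theta$ is an invariant equivalence relation on
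$S$. A \emph{Maltsev operation} is an operation $d$ with $d(x,y,y)=d(y,y,x)=x$. We use
the following consequence of the bounded width theorem.

\begin{theorem}[{\cite{BKwidth,Barto}, with \cite[Lemma 4.5]{ZhukStrong}}]
\label{thm:width}
Let $\bD$ be a finite structure that is preserved by an idempotent clone with a cyclic
operation. Suppose that no subfactor of this clone with at least two elements has a
Maltsev operation. Then $\Csp(\bD)$ is solved by a Datalog program whose IDBs have
arity at most two.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:datalog}]
(1) Let $T$ be $T_5$ or $T_8$. Every first-order expansion $\bA$ of $\bB=\bR_T$ is
$T$-minimal. So we have $w$ and $\bD$ as in Section~\ref{sect:proof}. We verify the
hypothesis of Theorem~\ref{thm:width} for the clone generated by the action of $w$ on
the types.

Suppose that a term $d$ in $w$ acts as a Maltsev operation on a subfactor $S/\theta$
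with at least two elements. All three variables occur in $d$, so $d$ is tight. If
$a,b\in S$ are inequivalent, then so are $d(a,b,b)$ and $d(a,a,b)$. By tightness,
neither of these two values is $\eq$, so we may assume that $a,b\ne\eq$. Unless $a$
and $b$ both lie in $L$ or both lie in its converse $L^\smile$, the two values lie in
$N$. Hence some $P\in\{N,L,L^\smile\}$ contains two inequivalent elements of $S$.

Order $N$ by level, $L$ by $\tpp<\ntpp$, and $L^\smile$ accordingly. The operation $d$
preserves $P$ and is monotone on it. For $N$ this follows from tightness and
Lemma~\ref{lem:monotone}(1). For $L$ it follows from (R2), since $d$ preserves $<$ and
$t'\subseteq t\circ\tpp$ whenever $t\le t'$ in $L$. For $L^\smile$ take converses.
Choose inequivalent $a<b$ that are consecutive in $S\cap P$. By monotonicity and
idempotency, $d$ preserves $\{a,b\}$. So $d(b,a,a)=b$ and $d(b,b,a)=a$, which
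contradicts monotonicity.

Thus $\Csp(\bD)$ is solved by a program with IDBs of arity at most two. Replace each
variable of this program by a pair of variables, and each atom $R'$ by the
corresponding atom $R$, with the necessary identifications of variables. The atoms for
$B^3$ are expressed by a unary IDB that collects all variables of the instance. The
new program has IDBs of arity at most four and solves $\Csp(\bA)$.

\medskip
(2) Let $\bA$ be the expansion of $\bB$ by
\[
Z=\{(x,y,u,v):\ov(x,y)\Leftrightarrow\neg\ov(u,v)\}.
\]
On $B^3$, define $\le$ and $\ll$ componentwise, and let each of $\ov$ and $\co$ hold if
it holds in at least two coordinates. This is a $T$-configuration, so it has an
embedding $w$ into $\bB$. The operation $w$ preserves the basic relations and $Z$. It
is tight, canonical over $\bB$, and cyclic on the types. After canonising and
normalising $w$, the proof of~(1) shows that $\Csp(\bA)$ is solved by a Datalog
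program.

Suppose that it is solved by a program with IDBs of arity at most three and with at
most $k$ variables in each rule. Let $n>\max(k,2)$ be odd. The instance with the
constraints $Z(x_i,y_i,x_{i+1},y_{i+1})$, for $i\in\mathbb Z_n$, is unsatisfiable.
Call an assignment on a set $Y$ of its variables \emph{standard} if
\begin{itemize}
\item every pair $\{x_i,y_i\}\subseteq Y$ has type $\dc$ or $\po$;
\item any two such pairs with consecutive indices have different types; and
\item all other pairs of distinct variables in $Y$ have type $\po$.
\end{itemize}
A standard assignment satisfies all constraints within $Y$, and its restrictions are
standard. Every standard assignment on at most three variables extends to a standard
assignment on any superset $Y$ of size at most $k$. Indeed, it prescribes the type of
at most one pair $\{x_i,y_i\}$, and the indices of such pairs in $Y$ form a union of
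paths in the cycle $\mathbb Z_n$. So suitable types can be chosen, and homogeneity
gives the extension.

By induction on derivations, every fact derived on the instance is mapped by each
standard assignment on its variables to a fact that the program derives on $\bA$. In
particular, the goal predicate is derived on a finite substructure of $\bA$. That
substructure is a satisfiable instance, a contradiction.
\end{proof}

\section{Future Work}

Theorem~\ref{thm:datalog} covers only the reducts that contain the basic relations. We
have not classified expressibility in Datalog for all first-order reducts of $\bR_8$.
A natural first step would be a version of Proposition~\ref{prop:sweep} for weak near
unanimity operations.

Case~2 of Proposition~\ref{prop:uniform} uses that there are at most three edge
colours. We do not know whether the order can be removed for the random complete graph
with four or more edge colours. More generally, it would be interesting to know for
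which finitely bounded homogeneous structures every failure of the UIP is witnessed by
a split.

\end{document}
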